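\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\langle #1\rangle}
\newcommand{\sch}[1]{\mbox{$#1$}}

\begin{document}
\title{Real algebraic curves of class 3 on real del Pezzo surfaces:\\ an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manzaroli showed that B\'ezout-type restrictions leave $74$ possible topological types for a maximal real curve of class $3$ on a real del Pezzo surface of degree $2$ whose real part consists of four spheres. She realized $48$ of them, $19$ by lifts of plane cubics. We give an elementary proof of this theorem, with no enumerative invariants, patchworking theorems or dessins d'enfants. All $48$ types come from two explicit arrangements of a conic and a cubic, by one quadratic transformation followed by a local perturbation. In particular, all $48$ are realized by lifts of plane cubics.
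\end{abstract}

\tableofcontents

\section{Introduction}
How can the components of a non-singular real algebraic curve of a given class lie in the real part of a surface? For the projective plane this question belongs to Hilbert's 16th problem. An answer consists of a list of prohibitions and a list of constructions. For surfaces with disconnected real part, the question was taken up by Mikhalkin (\cite{Mik98}) on cubic surfaces and by Manzaroli (\cite{Man19}) on del Pezzo surfaces of degrees $1$ and $2$. This paper gives an elementary proof of the main theorem of \cite{Man19}, which concerns the following surfaces.

\begin{defn}
A real del Pezzo surface $X$ of degree $2$ is a \textit{$4$-sphere surface} if its real part $\R X$ is a disjoint union of four spheres.
\end{defn}

\subsection{Classification and generalities}
A curve $A\subset X$ has \textit{class} $d$ if it belongs to $|-dK_X|$. The \textit{real scheme} of a non-singular real curve $A$ is the homeomorphism type of the pair $(\R X,\R A)$. A real scheme is \textit{realizable in class} $d$ if it is that of a non-singular real curve of class $d$ on some $4$-sphere surface. The anticanonical map of $X$ is a double cover of $\C P^2$, and the preimages of plane curves are called \textit{symmetric}.

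In class $3$ the genus is $7$, so Harnack's inequality allows at most $8$ ovals. We consider the maximal case.

\subsection{Class 3 on $4$-sphere surfaces}
\begin{res}[Theorem \ref{thm:main}]
Exactly $74$ real schemes with $8$ ovals satisfy the B\'ezout-type restrictions in class $3$. The $48$ among them listed in Table \ref{tab} are realizable in class $3$, all by symmetric curves.
\end{res}

This is \cite[Theorem 3.9]{Man19}, with the same $48$ schemes, except that only $19$ of them are shown there to be symmetric. As in \cite{Man19}, the other $26$ schemes are left undecided. We do not discuss the results of that paper on other classes and other surfaces.

The restrictions in \cite{Man19} rely on Shustin's higher genus Welschinger invariants (\cite{Shu15}). Twelve of the schemes are taken from Orevkov's list of arrangements of a cubic and a quartic (\cite{Ore02}), and seven come from further plane arrangements. The remaining $29$ are obtained by degenerating $X$ to a reducible surface, constructing curves on its two components, partly by dessins d'enfants, and gluing them by the theorem of Shustin and Tyomkin (\cite{ST06}).

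Our construction takes place in the plane. We start from a cubic and a conic, and cut the disc bounded by the conic along one or two lines. A quadratic transformation contracts these lines. It turns the conic into a quartic with double points, while the cubic remains a cubic passing through them. We then remove the double points in three steps, each modelled on a hyperbola and a line. Each step adds one oval to the lifted curve, and the choices made along the way account for all $48$ schemes. For the restrictions, curves of class $2$ through six points are enough.

Several ingredients are borrowed. The passage to plane curves is that of \cite{Man19}. Curves of class $2$ through six points appear in \cite[Lemmas 3.16 and 3.17]{Man19}, and we only observe that they give everything needed in class $3$. Our first arrangement comes from Harnack's method (\cite{Har76}). The use of quadratic transformations in constructions goes back at least to Gudkov (see \cite{Gud74}). Perturbing a singular point of one curve relative to another curve is a standard device in the work of Orevkov and Polotovskii (\cite{OP99}, \cite{Ore02}, \cite{Ore07}), which is the closest to ours in method. The proof of Lemma \ref{lem:pinch} combines Brusotti's Riemann--Roch argument (\cite{Bru21}) with the simplest case of Viro's rescaling (\cite{Vir90}). For recent work on arrangements of a quartic and three lines, see \cite{Mal26} and \cite{Ore26}.

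\section{Preliminaries}
\subsection{Encoding real schemes}
A collection of disjoint ovals on a sphere is determined, up to homeomorphism, by its dual tree. The vertices are the components of the complement and the edges are the ovals. Thus a real scheme on a $4$-sphere surface is a forest of four trees. A tree is \textit{trivial} if it has no edge. An edge is \textit{pendant} if it has an end of degree $1$, and \textit{inner} otherwise. A \textit{nest} is a set of edges lying on a path, and we allow it to be empty. The \textit{span} of a set of edges is obtained by taking, in each tree that it meets, the smallest subtree containing its edges in that tree.

\begin{note}
We read the usual notation for ovals as notation for rooted trees. The integer $n\geq0$ is a root with $n$ pendant edges. The tree $\cS\sqcup\cS'$ is obtained by identifying the two roots, and $\ov{\cS}$ by joining a new root to the root of $\cS$; so $\ov0=1$. Moving the root along an edge shows that
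\[
\cS\sqcup\ov{\cS'}\quad\text{and}\quad\ov{\cS}\sqcup\cS'
\]
are the same scheme on a sphere. The trees of a forest are separated by colons. Their order is immaterial, and trivial trees may be omitted.
\end{note}

\subsection{Grafting}
\begin{defn}
Let $r_1,r_2$ be vertices of a forest. A \textit{grafting of order $n$} at $r_1,r_2$ is the following operation. Choose any rooted trees $\cS_1,\dots,\cS_{n+1}$, possibly trivial, with $n$ edges in total. Identify the roots of $\cS_1$ and $\cS_2$ with $r_1$ and $r_2$ respectively, and add $\cS_3,\dots,\cS_{n+1}$ as new components.
\end{defn}

\section{Real curves of class 3 on $4$-sphere surfaces}
\subsection{Definitions}\label{sec:def}
For a real ternary quartic form $f$, put $\Pi=\{f\geq0\}\subset\R P^2$. The $4$-sphere surfaces are exactly the surfaces $w^2=f(x,y,z)$ for which the curve $f=0$ is non-singular and $\Pi$ consists of four discs; see \cite[Section 6]{Kol97}.

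Throughout, $C$ is a non-singular real plane cubic whose real part consists of an oval $O$ and a pseudo-line $J$. Consider a disjoint union $U$ of closed discs that contains $O$ in its interior and whose boundary is transverse to $J$. The components of $J\cap U$ are called \textit{chords}. The \textit{forest of $U$} has a vertex for each component of $U\setminus J$, an edge for each chord, and two additional pendant edges at the vertex containing $O$.

Suppose that $w^2=f$ is a $4$-sphere surface and that $U=\Pi$ has six chords. Then $C$ meets the quartic in $12$ distinct points, so its preimage is a non-singular symmetric curve of class $3$. Each chord lifts to one oval, and $O$ lifts to two ovals bounding empty discs. Hence \textit{the real scheme of this curve is the forest of $\Pi$}.

\subsection{Main result}
For a real scheme with $8$ ovals, let $t$ be the number of non-trivial trees and $e$ the number of pendant edges. The restrictions of \cite{Man19} in class $3$ are the following.
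\begin{enumerate}[label=(R\arabic*)]
\item Three disjoint nests on one sphere have at most $7-t$ ovals in total. That is, at most three edges of one tree span at most $7-t$ edges.
\item Two nests on different spheres have at most $8-t$ ovals in total.
\item The scheme is not $\cS_0=\ov1\sqcup\ov1\sqcup\ov1\sqcup\ov1$.
\end{enumerate}
These are Proposition 3.14 with $s=2$, Lemma 3.16 and Lemma 3.17 of \cite{Man19}. For $s\geq3$, that proposition bounds the size of certain sets of ovals on one sphere by $3s+1-t$, and on two spheres by $3s+2-t$. With $8$ ovals these bounds hold automatically.

\begin{thm}\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item[]
\item Every real scheme with $8$ ovals that is realizable in class $3$ satisfies {\rm(R1)--(R3)}. These conditions are equivalent to $e\geq t+4$, and exactly $74$ schemes with $8$ ovals satisfy them.
\item Each of the $48$ real schemes in Table \ref{tab} is realizable in class $3$ by a symmetric curve.
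\end{enumerate}
\end{thm}

Part (i) is proved in Section \ref{sec:obs}. Section \ref{sec:tool} sets up the construction, and Section \ref{sec:final} applies it to prove part (ii).

\subsection{Obstructions}\label{sec:obs}
Choose one edge in each non-trivial tree, and then at most two more. The two additional edges lie either in one tree or in two. Therefore (R1) and (R2) together are equivalent to the following condition.
\begin{enumerate}[label=(B)]
\item A set of at most $t+2$ edges that meets every non-trivial tree spans at most $6$ edges.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
\textbf{Necessity.} Let $A\subset X$ be a non-singular real curve of class $3$ with $8$ ovals. A real curve $T$ of class $2$ has an equation $\lambda w+Q(x,y,z)=0$ with $Q$ quadratic. The left side has a well-defined sign on $\R X$ and does not vanish identically on the irreducible curve $A$. So it has an even number of zeros, counted with multiplicity, on each oval of $A$. Since $A\cdot T=12$, the curve $T$ meets at most $6$ ovals.

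The curves of class $2$ form a projective space of dimension $6$, whose general member is non-singular of genus $3$. The $6$-tuples of points lying on a singular member form a subset of $X^6$ of dimension at most $5+6<12$. Hence any six real points, distinct or not, are a limit of $6$-tuples of real points lying on non-singular real curves $T_\nu$ of class $2$. Each $T_\nu$ has at most four ovals. After passing to a subsequence, $T_\nu$ tends to a real curve $T$ of class $2$, and its ovals tend, in the Hausdorff metric, to connected subsets of $\R T$.

Given edges as in (B), choose a point on each of the corresponding ovals and on each of the $4-t$ spheres missed by $A$. This makes at most six points. Each $T_\nu$ meets all four spheres, so it has exactly one oval on each. On every sphere the chosen points therefore lie in a connected subset of $\R T$, and $T$ meets all the ovals of the span. This proves (B).

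If $A$ has scheme $\cS_0$, choose a point on each of its four pendant ovals and on two of the other spheres. Now $T_\nu$ has at most two ovals on the first sphere. So at least three of the four points are joined in $\R T$ to another one of them. Then $T$ meets at least $4+3$ ovals, which is impossible.

\smallskip\noindent
\textbf{Equivalence.} A pendant edge lies in the span of a set only if it lies in the set. So if $e\geq t+4$, the span in (B) omits at least two edges and (B) holds. Moreover the scheme is not $\cS_0$, for which $e=t+3$.

Conversely, assume (B) and $e\leq t+3$. The pendant edges span all $8$ edges, so $e=t+3$. By (B) again, leaving out a pendant edge of a tree that has $p\geq2$ of them removes at least two edges from their span. Such a tree therefore has at least $3$ edges if $p=2$, and at least $2p$ edges if $p\geq3$. Since $\sum(p-1)=3$, the values $p\geq2$ that occur are $(2,2,2)$, $(3,2)$ or $(4)$. The first two cases need $9$ edges, and the last one forces the scheme to be $\cS_0$.

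\smallskip\noindent
\textbf{Count.} The inequality $e\geq t+4$ says that there are at most $4-t$ inner edges. The trees with $0$, $1$ and $2$ inner edges are respectively $n$, $a\sqcup\ov b$ and $c\sqcup\ov a\sqcup\ov b$, where $1\leq a\leq b$ and $c\geq0$. Their numbers are:
\[
\begin{array}{l|cccccccc}
\text{edges}&1&2&3&4&5&6&7&8\\\hline
\text{no inner edge}&1&1&1&1&1&1&1&1\\
\text{one inner edge}&0&0&1&1&2&2&3&3\\
\text{two inner edges}&0&0&0&1&2&4&6&9
\end{array}
\]
There are $14$ trees with $8$ edges of which three are inner: the inner edges form a path in $10$ of them and a star in $4$. We now sort the schemes by the numbers of edges in their trees.
\begin{itemize}
\item For $t=1$ there are $1+3+9+14=27$ schemes.
\item For $t=2$, the partitions $(7,1)$, $(6,2)$, $(5,3)$, $(4,4)$ give $10+7+8+4=29$.
\item For $t=3$, the partitions $(6,1,1)$, $(5,2,1)$, $(4,3,1)$, $(4,2,2)$, $(3,3,2)$ give $3+3+3+2+2=13$.
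\item For $t=4$, each of the $5$ partitions of $8$ into four parts gives one scheme.
\end{itemize}
The total is $74$.
\end{proof}

\subsection{Constructions via pinched quartics}\label{sec:tool}
\paragraph*{Topological construction.}
Let $K$ be a non-singular real conic bounding a closed disc $D\subset\R P^2$. Assume that $O$ lies in the interior of $D$ and that $J$ crosses $K$ at six points, so that the forest of $D$ is a tree with $5$ edges. Choose
\begin{itemize}
\item a point $\alpha\in J\setminus D$ that is not a flex, and let $\tau$ be the tangent to $C$ at $\alpha$;
\item a line $\ell$ that is either $\tau$, in which case we put $\beta=\alpha$, or another line joining $\alpha$ to a second point $\beta\in J\setminus D$.
\end{itemize}
Assume that $\tau$ and $\ell$ meet $D$ in segments of positive length that avoid $J$. They also avoid $O$, by B\'ezout's theorem. Cut $D$ along these segments and take the forest of the resulting discs. The two sides of each segment determine two vertices. If $\ell=\tau$, perform any grafting of order $3$ at them. If $\ell\neq\tau$, perform any grafting of order $1$ at the vertices of $\tau$, and any grafting of order $2$ at those of $\ell$. In both cases the result is a forest $\cS$ with four trees and $8$ edges.

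\begin{thm}\label{thm:tool}
The real scheme $\cS$ is realizable in class $3$ by a symmetric curve.
\end{thm}

The proof passes through singular quartics of the following kind.

\begin{defn}\label{def:pinch}
A point $q\in J$ is a \textit{pinch of order} $n\geq1$ of a real quartic form $f$ if, in some real analytic coordinates centred at $q$ with $J=\{y=0\}$,
\[
f=-u(x,y)\,\bigl(y-x^n\varphi(x)\bigr)\bigl(y-x^n\psi(x)\bigr),\qquad u>0,\quad 0<\varphi(0)<\psi(0).
\]
Near $q$ the set $\Pi$ consists of two horns, which meet each other and $J$ only at $q$. We call $f$ a \textit{pinched quartic} if:
\begin{enumerate}[label=(\roman*)]
\item away from its pinches, the real zero set of $f$ is non-singular and transverse to $J$;
\item separating the two horns at every pinch turns $\Pi$ into a disjoint union of discs, with $O$ in its interior;
\item the divisor $Z=\sum nq$ of the pinches has degree at most $3$ and is not a line section of $C$.
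\end{enumerate}
The forest of $f$ is the forest of these discs, the pinches not being counted as chords. The \textit{ends} of a pinch are the vertices containing its horns.
\end{defn}

\begin{lem}\label{lem:cremona}
After replacing $C$ by an isomorphic real plane cubic, there is a pinched quartic whose forest is that of the cut disc. It has one pinch for each segment, with ends on the two sides of that segment. The order is $3$ if $\ell=\tau$. Otherwise it is $1$ for $\tau$ and $2$ for $\ell$.
\end{lem}

\begin{proof}
We apply the quadratic transformation with base points $\alpha,\alpha,\beta$ on $C$. That is, we blow up $\alpha$, then the point of the strict transform of $C$ over $\alpha$, then its point over $\beta$. Strict transforms keep their names, and $F_1,F_2$ denote the first two exceptional curves. Consider the chains of rational curves
\[
(\tau,F_2,F_1)\quad\text{if }\ell=\tau,\qquad\qquad(\tau)\ \text{ and }\ (\ell,F_1)\quad\text{if }\ell\neq\tau.
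\]
In the second case the two chains are disjoint. The first curve of each chain has self-intersection $-1$, and the others have self-intersection $-2$. The anticanonical curve $C$ meets the first curve once and misses the others. Contracting the chains, from left to right, gives a smooth real rational surface of Picard number $1$, hence a real projective plane. In it, $C$ is still smooth and anticanonical, so it is a cubic. Let $K'$ be the image of $K$.

Let $q$ be the image of a chain of length $n$. The chain is recovered by blowing up $n$ times along $C$ at $q$. Take local coordinates at $q$ with $C=\{y=0\}$. In the chart $(x,\,y/x^n)$, the line $x=0$ is the first curve of the chain with one point removed. For $n\geq2$ this is the point over $\alpha$, and for $n=1$ we choose $x$ so that it is. The segment cut out by $D$ avoids $\alpha$ and $C$, so it is a bounded interval $[a,b]$ not containing $0$. Changing the sign of $y$, we may assume $a>0$. Since $K$ crosses the line transversally at $a$ and $b$, the branches of $K'$ at $q$ are $y=x^n(a+O(x))$ and $y=x^n(b+O(x))$, and the image of $D$ lies between them.

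It follows that $K'\cdot C=6+\sum2n=12$, so $K'$ is a quartic. Its real part bounds the image of $D$, so it has an equation $f$ for which $\Pi$ is this image. This gives the stated pinches and conditions (i) and (ii). The component $O$ is still the oval, since it lies in a disc. Finally, a line cutting out $Z$ on $C$ would meet the irreducible quartic $K'$ with total multiplicity at least $\sum2n=6$, which is impossible.
\end{proof}

\begin{lem}\label{lem:pinch}
Let $q$ be a pinch of order $n$ of a pinched quartic $f$. Every grafting of order $n$ at the ends of $q$ is realized by a nearby pinched quartic in which $q$ has disappeared, while the other pinches keep their orders and ends.
\end{lem}

\begin{proof}
\textbf{Step 1: available perturbations.} By the Weierstrass preparation theorem with parameters, every real quartic form close to $f$ can be written near each pinch as
\[
-u\,\bigl(y^2+B(x)y+P(x)\bigr),
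\]
where $u>0$, $B$ and $P$ depend analytically on the form. At a pinch of order $n$, call $(B\bmod x^n,\ P\bmod x^{2n})$ the \textit{jet} of the form. The jets of $f$ vanish, and a pinch persists as long as its jet vanishes.

We claim that the map sending a form to its jets at all the pinches is a submersion at $f$. Its differential sends a form $g$ to the classes of $-g/u$ modulo the ideals $(y^2,x^ny,x^{2n})$. So we must prescribe, at each pinch, $g_0\bmod x^{2n}$ and $g_1\bmod x^n$ in the expansion $g=g_0(x)+g_1(x)y+\cdots$. Forms of a given degree cut out a complete linear system on $C$. By Riemann--Roch and condition (iii),
\[
H^1\bigl(C,\mathcal O_C(4)(-2Z)\bigr)=0,\qquad H^1\bigl(C,\mathcal O_C(1)(-Z)\bigr)=0.
\]
The first equality lets us prescribe the $g_0$. The second then lets us adjust the $g_1$ by adding the equation of $C$ times a linear form. This proves the claim, so all sufficiently small jets are attained near $f$.

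\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=0.6]
\foreach \s in {1,-1}{
\fill[gray!20] plot[variable=\t,domain=-1.85:1.85,samples=60]
 ({\s*cosh(\t)},{\s*(0.8*cosh(\t)+0.3*sinh(\t))}) -- cycle;
\draw plot[variable=\t,domain=-1.85:1.85,samples=60]
 ({\s*cosh(\t)},{\s*(0.8*cosh(\t)+0.3*sinh(\t))});}
\draw[very thick] (-3.3,1.25)--(3.3,1.25) node[right]{$J$};
\draw[dashed] (1.13,-0.2)--(1.13,2.2);
\draw[dashed] (-1.13,-2)--(-1.13,1.7);
\draw[dashed] (2.8,0.6)--(2.8,3.6);
\node at (-2.6,-2.1) {$W$};
\node at (2.4,1.95) {$W$};
\end{tikzpicture}
\caption{The local model, with three possible vertical lines (dashed).}
\label{fig:hyp}
\end{figure}

\smallskip\noindent
\textbf{Step 2: lowering the order by one.} Put $a=\varphi(0)$ and $b=\psi(0)$ at $q$. The set
\[
W=\{(x,v)\in\R^2:\ (v-ax)(v-bx)+1\leq0\}
\]
has two convex components, one for each horn (Fig.~\ref{fig:hyp}). Each has one boundary point with vertical tangent, which we call its \textit{apex}. Choose a horizontal line that crosses $W$ and contains no apex. Since $ab>0$, it meets $W$ in a single bounded chord, which cuts off a bounded cap. Choose also a vertical line that crosses $W$ in a segment disjoint from the chord. After a translation making these lines the axes, $W=\{G\leq0\}$, where
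\[
G=v^2+\bigl(b_0-(a+b)x\bigr)v+p_0+p_1x+ab\,x^2 .
\]
By Step 1, for small $\eps>0$ there are forms $f_\eps$, tending to $f$, whose jet at $q$ is
\[
\bigl(\eps b_0x^{n-1},\ \ \eps^2p_0x^{2n-2}+\eps p_1x^{2n-1}\bigr)
\]
and whose other jets vanish. The substitution $y=x^{n-1}v$ gives $f_\eps=-u\,x^{2n-2}G_\eps(x,v)$, where $G_\eps$ is monic of degree $2$ in $v$, and
\[
\eps^{-2}G_\eps(\eps x,\eps v)\longrightarrow G(x,v).
\]
At $\eps=0$, the discriminant and the constant term of $G_\eps$ both vanish to order exactly $2$ at $x=0$. So each of them has exactly two zeros in a fixed complex neighbourhood of $0$. By the limit above, these four zeros are real, simple, and ordered among themselves and with respect to $0$ as they are for $G$. The signs of the middle coefficient at the zeros of the constant term also agree with those for $G$. Hence, in a fixed neighbourhood of the origin, the set $\{G_\eps\leq0\}$ is placed with respect to the axes as $W$ is.

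For $n=1$ this is the new local picture of $\Pi$. The pinch disappears and a pendant edge is attached to whichever end we like, which proves the lemma in this case.

For $n\geq2$, the map $(x,v)\mapsto(x,x^{n-1}v)$ collapses the vertical axis and is a homeomorphism on $x\neq0$. The roots of $G_\eps(0,v)$ are real, distinct and of the same sign, so the vertical segment becomes a pinch of order $n-1$. Let $r,r'$ be the old ends, in either order, and put the chord on the side of $r$. By taking the horizontal line slightly above or below the apex, we can have that apex on the cap or off it, as we wish. Now place the vertical line very close to one of the two apexes, or else beyond the cap. This gives two moves.
\begin{enumerate}[label=(\alph*)]
\item A pendant edge $rs$ is attached at $r$. The ends of the new pinch are a new isolated vertex and any chosen one of $r,s,r'$.
\item A new tree with one edge appears. The ends of the new pinch are $r$ and a vertex of this tree.
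\end{enumerate}

\noindent
\textbf{Step 3: induction.} Let $n\in\{2,3\}$, and let $\cS_1,\dots,\cS_{n+1}$ define the grafting. Up to exchanging the ends, there are three cases.
\begin{itemize}
\item Both $\cS_1$ and $\cS_2$ are non-trivial. One of them is a single edge. Create it by (a), and put the new pinch at $r'$.
\item Of these two, only $\cS_1$ is non-trivial. As it has at most three edges, its root either is adjacent to a leaf or has a single neighbour. Create the corresponding edge by (a), and put the new pinch at $r$ or at $s$ respectively.
\item Both are trivial. Create by (b) a pendant edge of one of the other $\cS_i$.
\end{itemize}
In each case what remains is a grafting of order $n-1$ at the ends of the new pinch. In the first two cases the new isolated vertex serves as the root of $\cS_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
Apply Lemma \ref{lem:cremona}, and then Lemma \ref{lem:pinch} at each pinch. We obtain a quartic without real singular points for which $\Pi$ consists of four discs and has forest $\cS$. A small generic real perturbation preserves this and makes the quartic non-singular over $\C$. Since $\cS$ has $8$ edges, there are six chords, and Section \ref{sec:def} applies.
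\end{proof}

\subsection{Final constructions}\label{sec:final}
\begin{prop}\label{prop:families}
Every real scheme with $8$ ovals of one of the following forms, where the $\cS_k$ are arbitrary rooted trees, is realizable in class $3$ by a symmetric curve:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $(5-j)\sqcup\cS_1:j\sqcup\cS_2:\cS_3:\cS_4$, with $0\leq j\leq3$;
\item $2:2:2:2$;
\item $4\sqcup\ov{\cS_1}:\cS_2:\cS_3:\cS_4$;
\item $i\sqcup\ov1\sqcup\cS_1:(4-i)\sqcup\cS_2:\cS_3:0$, with $i\in\{0,1,2,4\}$;
\item $3\sqcup\ov1\sqcup\ov{\cS_1}:\cS_2:\cS_3:0$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:tool} to two pairs $(C,K)$. In both, the three chords cut off three disjoint regions of $D$, called \textit{ears}, and $O$ lies in the remaining central region. So the forest of $D$ is $5$, with the central region as root.

\smallskip\noindent
\textbf{The first arrangement.} Let $D$ be the unit disc. Choose three lines cutting off pairwise disjoint closed caps of $D$ contained in $\{y>0\}$. Let $g$ be the product of their equations, each taken to be negative on the side of its cap. For small $\eps>0$, let $C$ be the cubic
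\[
y(1-x^2-y^2)+\eps g=0 .
\]
It is a smoothing of the union of $K$ and the $x$-axis (Fig.~\ref{fig:harnack}). Since $g>0$ on the closed lower half-disc, $C$ has an oval $O$ just inside the boundary of that half-disc, and $J$ follows the upper semicircle and the part of the axis outside $D$. The cubic crosses $K$ at the six zeros of $g$ on $K$. As $g\leq0$ on $J\cap D$, there is one chord in each cap. Call the ears $E_1,E_2,E_3$, from left to right.

Fix points $c_0,\dots,c_3$ of the open upper semicircle, from left to right, outside the caps and alternating with them. Over a closed subinterval of $(-1,1)$ containing their abscissas, $J$ is the graph $\Gamma$ of a function that tends to $\sqrt{1-x^2}$ in the $C^2$ norm. So $\Gamma$ is \textit{strictly concave} for small $\eps$. The ears are the parts of $D$ above $\Gamma$. Let $\beta_j\in\Gamma\setminus D$ be the point with the same abscissa as $c_j$.

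\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,0) circle (2);
\draw (0,0) circle (2);
\draw[very thick] (3.4,0.06) .. controls (2.1,0.1) and (2.2,0.45) .. (30:2.14);
\draw[very thick] (-3.4,0.06) .. controls (-2.1,0.1) and (-2.2,0.45) .. (150:2.14);
\draw[very thick] plot[variable=\t,domain=30:150,samples=100]
 ({\t}:{2-0.14*cos(9*(\t-90))});
\draw[very thick] plot[smooth cycle] coordinates
 {(-1.65,-0.35) (0,-0.17) (1.65,-0.35) (1.2,-1.35) (0,-1.8) (-1.2,-1.35)};
\foreach \ang/\num in {150/0,110/1,70/2,30/3}{
 \draw[dashed] (-2,0)--(\ang:2);
 \fill (\ang:2.14) circle (1.8pt);
 \node at (\ang:2.48) {$\beta_{\num}$};}
\fill (-2,0) circle (1.5pt) node[below left]{$c$};
\node at (0,-0.5) {$O$};
\node at (3.2,0.35) {$J$};
\node at (-45:2.3) {$K$};
\end{tikzpicture}
\caption{The first arrangement and the segments $cc_j$. The oscillation of $J$ is exaggerated.}
\label{fig:harnack}
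\end{figure}

\smallskip\noindent
\textit{A tangent near the corner.} Put $c=(-1,0)$. In the coordinates given by $(x,y)=c+\sqrt\eps\,(\xi,\eta)$, the curve $J$ tends smoothly to the branch $\xi<0<\eta$ of the hyperbola $2\xi\eta+g(c)=0$. This branch has no flex, and its slope takes every positive value. So for each $j$ there is a point $\alpha\in J\setminus D$, not a flex and tending to $c$, whose tangent $\tau$ tends to the line $cc_j$. The segment $cc_j$ avoids the caps. Hence, for small $\eps$, the segment $\tau\cap D$ lies in the central region and separates $E_1,\dots,E_j$ from the other ears and $O$.

Taking $\ell=\tau$ gives (1). Next take $j=1$ and $\beta=\beta_3$, so that $\ell$ tends to the line $cc_3$. The three pieces of $D$ contain respectively $E_1$, $E_2\cup E_3$ and $O$, and their forest is $1:2:2$. Use the grafting of order $1$ to turn the first tree into $2$, and the grafting of order $2$ to add a new tree $2$. This gives (2).

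\smallskip\noindent
\textit{A tangent through an ear.} Let $s\in K$ be the left end of the chord of $E_1$; it does not depend on $\eps$. Fix $\eps$ so small that the four segments $s\beta_j$ meet the interior of $D$. The tangent to $J$ at $s$ crosses $K$ and lies above $\Gamma$, so it meets $D$ in a segment contained in the closure of $E_1$. Choose $\alpha\in\Gamma$ slightly to the left of $s$. Then $\alpha\notin D$, and $\tau\cap D$ is a nearby segment strictly above $\Gamma$. It therefore lies in $E_1$.

Taking $\ell=\tau$ gives (3). Next take $\beta=\beta_j$. The segment $\alpha\beta_j$ meets the interior of $D$ and has its ends outside $D$, so it contains $\ell\cap D$. By concavity, $\ell\cap D$ lies strictly below $\Gamma$, hence in the central region, and it separates $E_1,\dots,E_j$ from the other ears and $O$. Use the grafting of order $1$ to attach an edge at the leaf $E_1$. The grafting of order $2$ then gives (4), with $i=4,0,1,2$ for $j=0,1,2,3$ respectively.

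\smallskip\noindent
\textbf{The second arrangement.} For (5) we need $\tau$ and $\ell$ to cut two different ears. Put
\[
m(x)=5x+1,\qquad p(x)=m(x)-(x-1)(x-2).
\]
Let $D\subset\R P^2$ be the disc with affine part $y^2\leq64x+x^2/4$. For small $\eps>0$, let $C$ be the cubic
\[
\bigl(y-m(x)\bigr)\bigl(y-p(x)\bigr)+\eps=0 .
\]
Its real part lies between the line $y=m(x)$ and the parabola $y=p(x)$. The oval lies over $(1,2)$, and $J$ follows the two graphs over $x\leq1$ and over $x\geq2$.

At $x=0,1,2,3,4,8$ the values of $p$ are $-1,6,11,14,15,-1$. The corresponding points are inside $D$ for $x=1,2,4,8$ and outside for $x=0,3$. So the four intersection points of the parabola with $K$ lie over $(0,1)$, $(2,3)$, $(3,4)$ and $(8,\infty)$. The third has $y>0$ and the fourth has $y<0$. Likewise, the line crosses $K$ over $(0,1)$ and over $(2,3)$. Thus $O$ lies inside $D$ and there are three chords. The first two cut off the parts of $D$ between the graphs, to the left of $x=1$ and just to the right of $x=2$. The third crosses $D$ from top to bottom in $\{x>3\}$, and cuts off an ear containing the points of $D$ at infinity.

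The line at infinity meets $C$ where $x^2(y-5x)=0$. It is therefore the tangent $\tau$ at $\alpha=(0:1:0)\notin D$, which is not a flex, and $\tau\cap D$ lies in the third ear. Since $p(0)<0<m(0)$, the origin belongs to the first ear, and $K$ has a vertical tangent there. So, for small $\delta>0$, the line $\ell=\{x=\delta\}$ meets $D$ in a segment inside the first ear. It passes through $\alpha$ and through a point $\beta\in J\setminus D$ near $(0,1)$. Use the grafting of order $1$ to attach an edge at the third ear. The grafting of order $2$ then gives (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Table \ref{tab} writes each of the $48$ schemes in one of the forms of Proposition \ref{prop:families}.
\end{proof}

Up to moving roots and reordering trees, the entries of Table \ref{tab} are exactly those marked $\circ$ or $\dagger$ in \cite[Table 3]{Man19}.

\begin{table}[ht]
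\centering
\caption{\textbf{Real schemes realized in class $3$ by symmetric curves}}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|>{\raggedright\arraybackslash}p{9.8cm}|c|}
\hline
Form & Real schemes & Number\\
\hline
(1), $j=0$ &
\sch{8},\quad \sch{6\sqcup\ov1},\quad \sch{5\sqcup\ov2},\quad \sch{5\sqcup\ov{\ov1}},\quad
\sch{7:1},\quad \sch{5\sqcup\ov1:1},\quad \sch{6:2},\quad \sch{6:1:1},\quad
\sch{5:3},\quad \sch{5:\ov{\ov1}},\quad \sch{5:2:1},\quad \sch{5:1:1:1} & 12\\
\hline
(1), $j=2$ &
\sch{3\sqcup\ov2:2},\quad \sch{3\sqcup\ov{\ov1}:2},\quad \sch{3\sqcup\ov1:3},\quad
\sch{3:2\sqcup\ov2},\quad \sch{3:2\sqcup\ov{\ov1}},\quad \sch{4:4},\quad
\sch{4:2\sqcup\ov1},\quad \sch{3\sqcup\ov1:2:1},\quad \sch{4:3:1},\quad
\sch{3:2\sqcup\ov1:1},\quad \sch{4:2:2},\quad \sch{3:3:2},\quad
\sch{3:2:\ov{\ov1}},\quad \sch{4:2:1:1},\quad \sch{3:3:1:1},\quad \sch{3:2:2:1} & 16\\
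\hline
(2) & \sch{2:2:2:2} & 1\\
\hline
(3) &
\sch{4\sqcup\ov3},\quad \sch{4\sqcup\ov{1\sqcup\ov1}},\quad \sch{4\sqcup\ov{\ov2}},\quad
\sch{4\sqcup\ov{\ov{\ov1}}},\quad \sch{4\sqcup\ov2:1},\quad \sch{4\sqcup\ov{\ov1}:1},\quad
\sch{4\sqcup\ov1:2},\quad \sch{4\sqcup\ov1:1:1} & 8\\
\hline
(4), $i=0$ & \sch{\ov1\sqcup\ov1:4} & 1\\
(4), $i=1$ & \sch{1\sqcup\ov1\sqcup\ov1:3},\quad \sch{1\sqcup\ov1:3\sqcup\ov1},\quad \sch{1\sqcup\ov1:4:1} & 3\\
(4), $i=2$ & \sch{2\sqcup\ov1\sqcup\ov1:2},\quad \sch{2\sqcup\ov1:2\sqcup\ov1},\quad \sch{2\sqcup\ov1:2:2} & 3\\
(4), $i=4$ & \sch{4\sqcup\ov1\sqcup\ov1} & 1\\
\hline
(5) & \sch{3\sqcup\ov1\sqcup\ov2},\quad \sch{3\sqcup\ov1\sqcup\ov{\ov1}},\quad \sch{3\sqcup\ov1\sqcup\ov1:1} & 3\\
\hline
\end{tabular}
\end{table}

\end{document}
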